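# Central circular minors and the Grassmannian cluster algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bychkov, Guterman and Kazakov proved that, for odd $n$, the cluster structure $\mathcal{CM}_n$ of Alman, Lian and Tran agrees with Scott's cluster structure on $\mathrm{Gr}(n-1,2n)$ once certain variables are frozen and trivialized. We give a short proof that uses no networks, groves or plabic graphs. The required cluster consists of subsets of a $2n$-gon on which an affine function exceeds the alternating heights $1,0,1,0,\dots$. The exchange relations match because a Desnanot–Jacobi identity for contiguous minors is a three-term Plücker relation. The same argument gives the cluster of central minors for even $n$.

## 1. Introduction

### 1.1. State of the art

Response matrices of well-connected planar electrical networks are characterized by the signs of their circular minors [CIM]. Kenyon and Wilson showed that it suffices to test the *central* ones [KW]. Alman, Lian and Tran took these minors as the initial seed of a cluster algebra $\mathcal{CM}_n$ [ALT]. On the other side, Lam embedded electrical networks into $\mathrm{Gr}(n-1,2n)$ [L], whose coordinate ring is Scott's cluster algebra $\mathcal A_{n-1,2n}$ [Sc]. The two cluster structures were compared in [BGK], with the following main result.

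**Theorem 1.1** ([BGK, Theorem 5.1]). *Let $n$ be odd. The algebra $\mathcal A_{n-1,2n}$ has a seed which, after $n$ of its variables are frozen and trivialized, becomes the initial seed of $\mathcal{CM}_n$ with one frozen variable trivialized. The two resulting cluster structures coincide.*

The proof in [BGK] applies Temperley's trick to a critical network that depends on $n \bmod 4$. It computes the face labels recursively along zig-zag paths, converts them to circular pairs through non-crossing partitions, and proves centrality by induction. It then compares the quivers using grove formulas for minors. We replace all of this by two direct observations.

### 1.2. Motivation

Each contiguous circular pair has a label, which is an $(n-1)$-subset of $[2n]$.

1. The label of a central pair consists of an arc of odd points and an arc of even points with adjacent midpoints. Such a set is where a suitable affine function exceeds the heights $1,0,1,0,\dots$ (Lemma 4.2). Sets cut out by a common height function form a cluster as soon as there are enough of them (Proposition 3.4).
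2. The six pairs in a Desnanot–Jacobi identity are labeled by the six sets in a three-term Plücker relation (Lemma 2.2). This determines the quiver.

The labels are those of [BGK, Lemma 3.5]. Producing clusters from height functions is the idea behind soliton graphs [KoW] and the regular plabic graphs of Galashin, Postnikov and Williams [GPW]; see also [Gal]. Proposition 3.4 is essentially known from these works. Our contribution is to notice that the central pairs come from the alternating height function.

We deduce Proposition 3.4 in three lines from the weak separation criterion of [OPS]. That criterion is only a convenience, since Appendix A proves the proposition directly. With the appendix, the only results on cluster algebras that we use are the Laurent phenomenon and Scott's theorem for a single standard seed. No result of [BGK] is used.

### 1.3. Organization of the paper

Section 2 introduces circular pairs and their labels, and Section 3 treats the two cluster algebras. Theorem 1.1 is proved in Section 4.1. Sections 4.2 and 4.3, which are not needed for it, cover even $n$ and positivity tests. The case $n=1$ is vacuous, so we assume $n\ge3$ throughout.

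## 2. Circular minors and Plücker coordinates

### 2.1. Circular minors

Place $1,\dots,2n$ clockwise at equal distances on the unit circle. Indices are taken modulo $2n$, and distances are measured along the circle in steps. We call odd points *nodes* and even points *gaps*, and write $E$ for the set of gaps. The node $\bar i=2i-1$ stands for the $i$-th row and column of an $n\times n$ matrix $M$. An *arc* of nodes is a set of cyclically consecutive nodes, and likewise for gaps.

A *circular pair* of size $k$ is a pair $R=(P;Q)=(p_1,\dots,p_k;q_1,\dots,q_k)$ such that $p_1,\dots,p_k,q_k,\dots,q_1$ are distinct nodes in clockwise order. Its *circular minor* is $[R]=\det M(P;Q)$, and $[\varnothing]=1$. The pair is *contiguous* if $P$ and $Q$ are arcs. In that case, as sets,
$$Q=P+n+\delta,\qquad \delta\equiv n \pmod 2,\qquad |\delta|\le n-2k,$$
and we call $\delta$ the *offset*. Each admissible size and offset is shared by exactly $n$ pairs.

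Let $R$ be contiguous of size $k\ge2$ and offset $\delta$. Let $R^{ij}$ be obtained by deleting $p_i$ and $q_j$, and $R^\circ$ by deleting $p_1,p_k,q_1,q_k$. The Desnanot–Jacobi identity is
$$[R^{11}]\,[R^{kk}]=[R^{1k}]\,[R^{k1}]+[R]\,[R^\circ].\tag{1}$$
The nonempty pairs on the right have offset $\delta$. The pairs $R^{11}$ and $R^{kk}$ have offsets $\delta-2$ and $\delta+2$.

**Definition 2.1.** For odd $n$, a contiguous pair is *central* if its offset is $\pm1$. The set of central pairs is denoted by $D_n^\dagger$. It contains $2n$ pairs of each size $1,\dots,\frac{n-1}2$, and those of size $\frac{n-1}2$ are called *maximal*.

In the notation of [BGK], the pairs of offset $-1$ form $D_n$, and those of offset $+1$ are their symmetric pairs.

### 2.2. Labels

For a contiguous pair $(P;Q)$ of size $k\ge1$, let $G(Q)$ be the arc of the $k+1$ gaps adjacent to nodes of $Q$. The *label* of the pair is
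$$I(P;Q)=P\cup\bigl(E\setminus G(Q)\bigr).$$
It has $n-1$ elements. It determines the pair, because its nodes give $P$ and its missing gaps give $Q$. We regard each of the $n$ sets $E\setminus\{g\}$, $g\in E$, as a label of the empty pair.

We abbreviate $S\cup\{a,b\}$ to $Sab$. For cyclically ordered $a,b,c,d\notin S$, the three-term Plücker relation is
$$\Delta_{Sbd}\,\Delta_{Sac}=\Delta_{Sbc}\,\Delta_{Sad}+\Delta_{Sab}\,\Delta_{Scd}.\tag{2}$$

**Lemma 2.2.** *Let $R$ be contiguous of size $k\ge2$. There are $S$ and cyclically ordered $a,b,c,d\notin S$ such that the six pairs in (1) are labeled, term by term, by the six sets in (2).*

*Proof.* Take $a=p_1$, $b=p_k$, $c=q_k-1$, $d=q_1+1$ and $S=I(R)\setminus\{a,b\}$, so that $I(R)=Sab$. Deleting $p_1$ or $p_k$ from the pair removes $a$ or $b$, respectively, from the label. Deleting $q_k$ or $q_1$ adds $c$ or $d$, respectively. Hence $R^{11},R^{kk},R^{1k},R^{k1},R^\circ$ have the labels $Sbd,Sac,Sbc,Sad,Scd$. If $k=2$, the last set is $E\setminus\{q_1-1\}$, a label of the empty pair. ∎

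## 3. Cluster algebras

### 3.1. Background on cluster algebras

A *seed* is a quiver whose vertices carry algebraically independent variables, called its *extended cluster*. Each variable is mutable or frozen. The quiver has no loops, no 2-cycles and no arrows between frozen vertices.

The *exchange polynomial* of a mutable variable $z$ is
$$F_z=\prod_{x\to z}x+\prod_{z\to x}x,$$
and mutation at $z$ replaces $z$ by $F_z/z$. Thus $F_z$ records the arrows at $z$ up to reversing all of them. *Freezing* declares a variable frozen. *Trivializing* a frozen variable deletes its vertex and sets it to $1$ in all exchange polynomials.

By the Laurent phenomenon [FZ], every element of a cluster algebra is a Laurent polynomial in any of its extended clusters.

### 3.2. The Grassmannian cluster algebra

Let $2\le r\le N-2$. We say that a collection $\mathcal C$ of $r$-subsets of $[N]$ *is a cluster* if $\{\Delta_I: I\in\mathcal C\}$ is an extended cluster of the following algebra.

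**Theorem 3.1** ([Sc]; see [FWZ, Section 6.7] for this seed). *The homogeneous coordinate ring of $\mathrm{Gr}(r,N)$ is a cluster algebra $\mathcal A_{r,N}$. Its frozen variables are the $\Delta_I$ with $I$ a cyclic interval. The $r(N-r)+1$ subsets that are unions of an interval and a possibly empty final segment of $[N]$ form a cluster $\mathcal C_0$.*

The next fact is familiar from square moves of plabic graphs. We prove it without them.

**Lemma 3.2.** *Let $a,b,c,d\notin S$ be cyclically ordered, and suppose that a cluster contains $Sac,Sab,Sbc,Scd,Sad$. Then $\Delta_{Sac}$ is mutable, its exchange polynomial is the right side of (2), and mutation replaces it by $\Delta_{Sbd}$.*

*Proof.* The set $Sac$ is not a cyclic interval, so $z=\Delta_{Sac}$ is mutable. Let $B$ be the right side of (2), and put $z'=F_z/z$. Then $\Delta_{Sbd}=z'B/F_z$ is a Laurent polynomial in the mutated extended cluster. Since $F_z$ is a sum of two coprime monomials, it follows that $F_z$ divides $B$ as a polynomial in the variables other than $z$.

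The polynomial $B$ is irreducible. Also $F_z$ is not constant, because $z$ is not a unit of the graded ring $\mathcal A_{r,N}$. Hence $F_z=B$. ∎

### 3.3. Clusters from height functions

Identify $1,\dots,N$ with any $N$ distinct points in clockwise order on a circle in the plane.

**Definition 3.3.** A set $I\subset[N]$ is *cut by* a function $h:[N]\to\mathbb R$ if some affine function $f$ on the plane satisfies $f>h$ on $I$ and $f<h$ on $[N]\setminus I$.

A cyclic interval is cut by every $h$: take a large multiple of an affine function that separates it from its complement.

**Proposition 3.4.** *Any collection of $r(N-r)+1$ subsets of size $r$, all cut by the same $h$, is a cluster.*

*Proof.* Two $r$-subsets $I,I'$ are *weakly separated* if a chord separates $I\setminus I'$ from $I'\setminus I$. Any $r(N-r)+1$ pairwise weakly separated $r$-subsets form a cluster [OPS, Theorems 1.6 and 3.3]. If $f$ and $f'$ cut out $I$ and $I'$, then the affine function $f-f'$ is positive on $I\setminus I'$ and negative on $I'\setminus I$. Its zero line is the required chord. ∎

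Appendix A gives a proof from Theorem 3.1 and Lemma 3.2 alone.

### 3.4. The cluster algebra $\mathcal{CM}_n$

Let $n$ be odd. We recall the definition from [ALT, Section 6.2], as presented in [BGK, Section 4.6]. The initial seed has a variable $y_X$ for each $X\in D_n^\dagger\cup\{\varnothing\}$. The maximal pairs and $\varnothing$ are frozen. Every other $X$ is joined to the four pairs on the right of the unique Grassmann–Plücker identity that has $X$ on the left and only central or empty pairs on the right.

This identity is easy to write down. Let $X$ have size $k-1$. If its offset is $-1$, then $X=R^{11}$ for a pair $R$ of offset $+1$. If its offset is $+1$, then $X=R^{kk}$ for a pair $R$ of offset $-1$. In both cases $R$ exists because $X$ is not maximal, and (1) is the required identity.

The resulting graph has one circle of $2n$ vertices for each size, with radial edges between consecutive circles. In particular, its mutable part is connected. The edges are oriented to alternate around every mutable vertex, so that the exchange polynomial of $y_X$ is
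$$y_{R^{1k}}\,y_{R^{k1}}+y_R\,y_{R^\circ}.\tag{3}$$
There are two such orientations, opposite to each other, and the definition allows either one.

## 4. Main results

### 4.1. The case of odd $n$

We prove Theorem 1.1 in the following explicit form.

**Theorem 4.1.** *Let $n$ be odd. The collection*
$$\mathcal C=\{I(X):X\in D_n^\dagger\}\cup\{E\setminus\{g\}:g\in E\}$$
*is a cluster of $\mathcal A_{n-1,2n}$. Freeze and trivialize the $n$ variables $\Delta_{E\setminus\{g\}}$ in its seed. Then the renaming $\Delta_{I(X)}\mapsto y_X$ gives the initial seed of $\mathcal{CM}_n$ with $y_\varnothing$ trivialized. Consequently, the two cluster structures coincide.*

Let $h$ be equal to $1$ on nodes and to $0$ on gaps.

**Lemma 4.2.** *Let $I$ consist of an arc of $k$ nodes and an arc of $l$ gaps, where $0\le k<l<n$. If $k>0$, assume that the midpoints of the two arcs are at distance less than $2$. Then $I$ is cut by $h$.*

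*Proof.* Choose a point $\theta$ of the circle, not a node or a gap, at distance less than $1$ from the midpoint of each nonempty arc.

If $k>0$, the nodes in $I$ are at distance at most $k-1$ from their midpoint, and all other nodes are at distance at least $k+1$ from it. So a node $x$ satisfies $\operatorname{dist}(x,\theta)<k$ if $x\in I$, and $\operatorname{dist}(x,\theta)>k$ otherwise. This also holds for $k=0$. The same is true for gaps, with $l$ in place of $k$.

The scalar product $\langle x,\theta\rangle=\cos\bigl(\frac\pi n\operatorname{dist}(x,\theta)\bigr)$ is strictly decreasing in the distance. Put
$$f(x)=\frac{\langle x,\theta\rangle-\cos(\pi l/n)}{\cos(\pi k/n)-\cos(\pi l/n)}.$$
This affine function decreases with the distance from $\theta$. It equals $1$ at distance $k$ and $0$ at distance $l$. Hence $f>h$ on $I$ and $f<h$ elsewhere. ∎

*Proof of Theorem 4.1.*

**Step 1. The cluster.** Let $X=(P;Q)$ be central of size $k$ and offset $\delta=\pm1$, and let $t$ be the midpoint of $P$. The arc $G(Q)$ has midpoint $t+n+\delta$. Hence the $n-1-k$ gaps in $I(X)$ form an arc with midpoint $t+\delta$.

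If $X$ is not maximal, then $k<n-1-k$, and Lemma 4.2 applies. If $X$ is maximal, then $I(X)$ is a cyclic interval, and the $2n$ maximal pairs give all $2n$ cyclic intervals. Lemma 4.2 with $k=0$ covers the sets $E\setminus\{g\}$. So all members of $\mathcal C$ are cut by $h$. Their number is
$$n(n-1)+n=(n-1)(n+1)+1.$$
By Proposition 3.4, $\mathcal C$ is a cluster. Its frozen variables correspond exactly to the maximal pairs.

**Step 2. The quiver.** Let $X$ be a non-maximal central pair, and let $R$ be as in Section 3.4. By Lemma 2.2, the set $I(X)$ occurs on the left of a relation (2) whose right side involves the labels of $R^{1k},R^{k1},R,R^\circ$. These labels lie in $\mathcal C$. By Lemma 3.2, this right side is the exchange polynomial of $\Delta_{I(X)}$.

Now set all $\Delta_{E\setminus\{g\}}$ to $1$ and rename the variables. The polynomial becomes (3) with $y_\varnothing=1$.

Thus the two trivialized seeds have the same mutable variables, the same frozen variables and the same exchange polynomials. At each mutable vertex, the arrows of the two quivers therefore either all agree or are all opposite. Adjacent mutable vertices share an arrow, and the mutable part is connected, so the same alternative holds at every vertex. The quiver is therefore that of $\mathcal{CM}_n$ with $\varnothing$ deleted, in one of its two allowed orientations.

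Equal seeds have equal mutations, so they generate the same cluster structure. ∎

**Example 4.3.** Take $n=5$ and $X=(1;7)$, so that $I(X)=\{1,2,4,10\}$ and $R=(1,3;7,5)$. The exchange relation at $X$ is
$$\Delta_{2,3,8,10}\,\Delta_{1,2,4,10}=\Delta_{2,3,4,10}\,\Delta_{1,2,8,10}+\Delta_{1,2,3,10}\,\Delta_{2,4,8,10}.$$
After trivialization its right side is $y_{(3;7)}\,y_{(1;5)}+y_{(1,3;7,5)}$.

### 4.2. The case of even $n$

Let $n$ be even. For a pair $R$ of offset $0$ and size $k\ge2$, call $R^{11}$ and $R^{kk}$ *twins*. This divides the pairs of offset $\pm2$ into couples.

**Theorem 4.4.** *Let $D$ consist of all pairs of offset $0$ and one pair from each couple of twins. Then the labels of the pairs in $D$, together with the sets $E\setminus\{g\}$, form a cluster of $\mathcal A_{n-1,2n}$.*

*Proof.* First let $D$ consist of the pairs of offsets $\delta=0$ and $\delta=2$. There are $n\cdot\frac n2+n(\frac n2-1)=n(n-1)$ of them.

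Move every gap half a step counterclockwise. This preserves the cyclic order and does not affect the proof of Lemma 4.2. The midpoints of the two arcs of a label are now at distance $|\delta-\frac12|<2$. So Lemma 4.2 applies to all sizes $k<n/2$, including $k=0$, while the labels of size $n/2$ are cyclic intervals. Proposition 3.4 gives a cluster.

By Lemmas 2.2 and 3.2, mutation at $I(R^{kk})$ replaces it by $I(R^{11})$. This uses only labels of pairs that are empty or have offset $0$, and these are never removed. So we may pass to the other twin in any set of couples. ∎

The central pairs of [KW] and their symmetric pairs form such a set $D$. Indeed, in each size and for each available offset $0$ or $-2$, the central pairs are the $n/2$ pairs with $p_1$ in an arc of $n/2$ nodes. For $R$ of offset $0$, the pair symmetric to $R$ is $R+n$, and the pair symmetric to $R^{11}$ is $(R+n)^{kk}$. This recovers [BGK, Theorem 1.2].

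### 4.3. Positivity tests for circular minors

Finally, we check directly that the labels compute the corresponding minors, as in [BGK, Lemma 5.7].

Let $M=(x_{ij})$ be symmetric with zero row sums. Put $u_i=(-1)^ie_i$ for $1\le i\le n$, and extend $u_i$ and $x_{ij}$ periodically. The matrix $\Phi_n(M)$ of [BGK] has the columns
$$w_{2j-1}=(-1)^j\sum_{i=1}^n x_{ij}u_i,\qquad w_{2j}=(-1)^j(u_j-u_{j+1}),\qquad 1\le j\le n.$$
Let $\Phi'$ be this matrix without its first row.

**Proposition 4.5.** *If $I$ labels a contiguous pair $(P;Q)$ of size $k\ge0$, then $\Delta_I(\Phi')=(-1)^k\det M(P;Q)$.*

*Proof.* All columns lie in the hyperplane spanned by the differences $u_i-u_j$. Hence $\Delta_I(\Phi')=-\det(u_j,w_I)$ for every $j$.

The formulas define $w_x$ for all integers $x$, with $w_{x+2n}=(-1)^nw_x$. This sign cancels the sign of a cyclic shift of $n-1$ columns. Rotating the indices of $M$ by one gives new columns $w'_{x+2}=-\rho w_x$, where $\rho u_i=u_{i+1}$ and $\det\rho=(-1)^{n-1}$. So the claim is invariant under rotation.

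We may therefore assume that $Q=(\bar k,\dots,\bar1)$ and that the gaps in $I$ are the points $2j$ with $k<j<n$. Put $J=\{j:\bar j\in P\}$ and $\sigma=\sum_{j\in J}j$. Then $\Delta_I(\Phi')=(-1)^k\det(e_{k+1},w_I)$.

Moving the columns $w_{2j-1}$, $j\in J$, to the front gives the sign $(-1)^{\sigma-k^2}$. The matrix becomes block triangular. One diagonal block is $\bigl((-1)^{i+j}x_{ij}\bigr)_{i\le k,\,j\in J}$, and the other is unitriangular because $w_{2j}=e_j+e_{j+1}$ for $j<n$. Thus
$$\Delta_I(\Phi')=(-1)^{k(k+1)/2}\det(x_{ij})_{i\le k,\,j\in J}.$$
Reversing the rows and transposing gives the claim. ∎

**Corollary 4.6** ([BGK, Corollary 1.3]). *For real $M$, the cluster of Theorem 4.1 is positive at $\Phi'$ if and only if $(-1)^{|P|}\det M(P;Q)>0$ for every central pair $(P;Q)$.*

## Appendix A. A direct proof of Proposition 3.4

The argument is a bare version of the flips between regular tilings in [GPW, Section 6]. Let $\mathcal C(h)$ be the collection of all $r$-subsets cut by $h$.

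For $K=\{a<b<c<d\}$ the chords $ac$ and $bd$ cross. So there are positive numbers $\alpha_a,\dots,\alpha_d$ such that the linear form
$$\lambda_K(g)=\alpha_ag(a)-\alpha_bg(b)+\alpha_cg(c)-\alpha_dg(d)$$
vanishes on affine functions. Call $h$ *generic* if $\lambda_K(h)\ne0$ for all $K$. Equivalently, no affine function agrees with $h$ at four points.

For a triple $\tau$, let $f_\tau$ be the affine function that agrees with $h$ on $\tau$, and put $S_\tau=\{x:f_\tau(x)>h(x)\}$. If $K=\tau\cup\{x\}$, applying $\lambda_K$ to $f_\tau-h$ gives
$$f_\tau(x)-h(x)=\begin{cases}-\lambda_K(h)/\alpha_x,&x\in\{a,c\},\\ \phantom{-}\lambda_K(h)/\alpha_x,&x\in\{b,d\}.\end{cases}\tag{4}$$

**Step 1. The sets cut by a generic $h$ are the sets $S_\tau\cup T$ with $T\subset\tau$.** Each such set is cut out by a small perturbation of $f_\tau$. Conversely, let $I$ be cut by $h$. The affine functions with $f\ge h$ on $I$ and $f\le h$ elsewhere form a nonempty polyhedron in $\mathbb R^3$ containing no line. It has a vertex, which is some $f_\tau$. By genericity, $I\setminus\tau=S_\tau$.

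In particular, by (4), the collection $\mathcal C(h)$ depends only on the signs of the numbers $\lambda_K(h)$.

**Step 2. Crossing one wall.** Let $h$ cross the hyperplane $\lambda_K=0$ at a point lying on no other such hyperplane. By (4), the set $S_\tau$ changes only for the four triples $\tau\subset K$. On the wall their functions $f_\tau$ coincide, and they differ from $h$ at every point outside $K$. So near the wall these four triples have a common set $S=S_\tau\setminus K$.

On the side $\lambda_K(h)>0$, formula (4) shows that these triples contribute the sets $S\cup T$, where $T\subset K$ omits $a$, omits $c$, contains $b$, or contains $d$. These are all $T$ except $\{a,c\}$. The set $Sac$ is not cut at all on this side, since a function $f$ cutting it out would give $-\lambda_K(h)=\lambda_K(f-h)>0$. Symmetrically, on the other side the only exception is $Sbd$.

Thus $\mathcal C(h)$ is unchanged unless $|S|=r-2$. In that case $Sac$ and $Sbd$ are exchanged, while $Sab,Sbc,Scd,Sad$ are present on both sides. So crossing a wall preserves the size of $\mathcal C(h)$. By Lemma 3.2, it also preserves the property of being a cluster.

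**Step 3. A starting point.** Choose a stereographic coordinate $s$ on the circle with $s(1)<\dots<s(N)$. Affine functions restrict to the functions $q(s)/(1+s^2)$ with $\deg q\le2$. Put $h_0=-s^3/(1+s^2)$.

For every affine $f$, the difference $f-h_0$ has the sign of a monic cubic in $s$. Such a cubic has at most three zeros, and it is positive on the union of a possibly empty interval and a right half-line. Hence $h_0$ is generic and $\mathcal C(h_0)\subset\mathcal C_0$.

**Step 4. Conclusion.** Let $\mathcal C\subset\mathcal C(h)$ have $r(N-r)+1$ members. The inequalities in Definition 3.3 are strict, so we may perturb $h$ to make it generic. The walls are distinct hyperplanes, so $h_0$ can be joined to $h$ by a path that crosses them one at a time. Then
$$r(N-r)+1=|\mathcal C|\le|\mathcal C(h)|=|\mathcal C(h_0)|\le|\mathcal C_0|=r(N-r)+1.$$
Hence $\mathcal C(h_0)=\mathcal C_0$ and $\mathcal C(h)=\mathcal C$. Since $\mathcal C_0$ is a cluster, so is $\mathcal C$, by Step 2. ∎
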